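\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Idl}{Idl}
\DeclareMathOperator{\Pre}{Pre}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sse}{\sqsubseteq}
\newcommand{\comp}{\uparrow}
\newcommand{\upa}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\wh}{\widehat}
\newcommand{\tX}{\widetilde{X}}

\begin{document}
\title[Dyadic Subbases and Minimal-Limit Sets]
{Dyadic Subbases and Minimal-Limit Sets\\ via the Cantor Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{domain theory, dyadic subbase, minimal-limit set, Lawson topology}

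\begin{abstract}
Tsuiki and Tsukamoto proved that a regular space with a proper dyadic subbase
embeds in the minimal limit elements of an associated subdomain of
$\{0,1,\bot\}^\omega$, and that the limit elements retract onto the space when
it is compact. We give a short self-contained proof. These statements, and the
existence of minimal limit elements, all come from one lemma on sequences of
points whose codes converge letter by letter.
\end{abstract}

\maketitle

\section{Introduction}

One way to compute with the points of a space $X$ is to code each point by its
answers to a sequence of two-sided tests. A dyadic subbase $S$ provides such
tests. Each consists of two open sets, and it gives the answer $0$ or $1$ on
these sets and no answer, written $\bot$, on their common boundary. The codes
form a copy $\tX$ of $X$ in the domain $\T^\omega$, where $\T=\{0,1,\bot\}$.
For the proper dyadic subbases of Tsuiki \cite{Tsuiki04b}, closures of basic
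open sets can also be read off from the codes. Such subbases exist in all
separable metrizable spaces \cite{OTY,Tsukamoto}, and they have been used to
represent compact sets \cite{PT}.

From finite prefixes, Tsuiki and Tsukamoto \cite{TT} built two subdomains $D_S$
and $\wh D_S$ of $\T^\omega$. Let $S$ be a proper dyadic subbase of a Hausdorff
space $X$, let $D$ be either domain, and let $L(D)$ be its set of limit
elements. Their main results \cite[Theorems 5.11, 6.3 and 6.4]{TT} are the
following.
\begin{enumerate}
\item For strongly nonadhesive $X$ (Definition \ref{d:nonad}), each element of
$L(D)$ lies above a minimal one, and $\min(L(D))$ is compact.
\item For regular $X$, an element of $L(D)$ that is compatible with a code lies
above that code, and $\tX\subseteq\min(L(D))$.
\item For compact $X$, we have $\tX=\min(L(D))$, and $L(D)$ retracts onto $X$.
\end{enumerate}

The proof in \cite{TT}, which is the only one known to us, uses a different
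method for each statement. For (1), it shows that properness passes to basic
open subspaces, bounds the immediate successors of compact elements first in
$D_S$ and then in $\wh D_S$, and applies a slight extension of a result on
finite-branching domains \cite[Proposition 4.13]{Tsuiki04}. For (2), it uses
emptiness criteria for two auxiliary families of subsets of $X$. For (3), it
determines the minimal elements by a covering argument and combines this with
(1).

In this paper, we treat $\bot$ as an ordinary letter, so that $\T^\omega$
becomes a Cantor space, and we look at a sequence of points whose codes
converge to some $q$. Lemma \ref{l:key} relates the sequence to $q$, and each
hypothesis on $X$ then applies directly. If $X$ is strongly nonadhesive, then
$q$ has infinitely many digits; this makes $L(D)$ closed in the Cantor space
and gives (1). If $X$ is regular, then the sequence converges to any point
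whose code is compatible with $q$, which gives (2). If $X$ is compact, then the
sequence has a cluster point, which gives (3). Finite branching, restricted
subbases and the auxiliary families are not needed, and one argument covers
both domains.

We use no result of \cite{TT} or \cite{Tsuiki04} without proof, but we owe
several ideas to earlier work. The ways in which properness is combined with
nonadhesiveness and with regularity come from \cite[Proposition 5.8 and
Theorem 6.3]{TT}, and the continuity of the retraction is proved as in
\cite[Proposition 3.4]{TT}. The description of $D$ by prefixes is essentially
\cite[Lemma 4.7]{TT}, and it serves as the definition of $D_S$ in
\cite{Tsukamoto}. The Cantor topology is the Lawson topology of $\T^\omega$,
and the existence of minimal elements in compact ordered spaces is classical
\cite{GHKLMS}. The conclusion of Lemma \ref{l:key}(2) is known as
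$\theta$-convergence; see \cite{Velichko}. Our contribution is to identify
$L(D)$ as a closure in the Cantor topology and to derive (1) to (3) from this.

Section 2 contains the lemma on convergent codes, and Section 3 describes the
limit elements of the two domains. We prove (1) in Section 4, and (2) and (3)
in Section 5.

\medbreak
\noindent
{\bf Preliminaries and Notations:}

{\bf Bottomed Sequences:}
We order $\T$ by $\bot\sse0$ and $\bot\sse1$, and $\T^\omega$ coordinatewise.
Positions are indexed by $\N=\{0,1,\dots\}$, and the letters $0$ and $1$ are
called {\em digits}. Let $\dom(p)$ be the set of positions at which $p$ has a
digit. We call $p$ {\em finite} if $\dom(p)$ is finite, and write $\T^*$ for
the set of such $p$. The {\em prefix} $p|_m\in\T^*$ agrees with $p$ at the
positions below $m$ and is $\bot$ elsewhere.

The upward and downward closures $\upa A$ and $\down A$ are always taken in
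$\T^\omega$. Two sequences are {\em compatible}, written $p\comp q$, if they
have an upper bound in $\T^\omega$, that is, if they agree on
$\dom(p)\cap\dom(q)$.

\medbreak
{\bf Topology:}
The letter $X$ stands for a second-countable Hausdorff space, and $\cl$ for
closure in $X$. We exclude the trivial case $X=\emptyset$.

We use two topologies on $\T^\omega$. In the {\em Scott topology}, the sets
$\upa(p|_m)$ form a base of open neighbourhoods of $p$. Its open sets are
upwards-closed. The {\em Cantor topology} is the product of the discrete
topologies on $\T$. It is compact, metrizable and finer than the Scott
topology, and the relation $\sse$ is closed for it. Hence, if $A$ is Cantor
closed, so is $\upa A$, as a projection of the Cantor compact set
$\{(q,p):q\in A,\ q\sse p\}$.

We write $\overline A$ for the Cantor closure of $A$, and $p_i\to p$ for Cantor
convergence. The latter means that, for each $m$, we have $p_i|_m=p|_m$ for all
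large $i$. Otherwise, subsets of $\T^\omega$ carry the Scott topology unless
the word ``Cantor'' appears.

\medbreak
{\bf Domain Theory:}
Let $K$ be a countable poset with a least element. Its ideals (non-empty
directed downwards-closed subsets) form a domain $D=\Idl(K)$ under inclusion.
The sets $\{I:e\in I\}$ for $e\in K$ generate the Scott topology of $D$. The
principal ideals are the compact elements of $D$, and the other ideals form the
set $L(D)$ of {\em limit elements}.

We write $\min(P)$ for the set of minimal elements of a poset $P$. If each
element of $P$ lies above one of them, $P$ has {\em enough minimal elements}.
When $L(D)$ has this property, $\min(L(D))$ is the {\em minimal-limit set} of
$D$.

\section{Proper dyadic subbases and limits of codes}

\begin{defi}
A subbase $S=\{S_{n,a}:n\in\N,\ a\in\{0,1\}\}$ of $X$ is {\em dyadic} if, for
every $n$, each of $S_{n,0}$ and $S_{n,1}$ is the exterior of the other. The
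{\em code} $\tilde x=\varphi_S(x)\in\T^\omega$ of a point $x$ has
$\tilde x(n)=a$ if $x\in S_{n,a}$, and $\tilde x(n)=\bot$ if $x$ is in neither
set. We put $\tX=\varphi_S(X)$.
\end{defi}

For $e\in\T^*$, let
\[
S(e)=\bigcap_{n\in\dom(e)}S_{n,e(n)}=\{x\in X:e\sse\tilde x\}.
\]
The sets $S(\tilde x|_m)$ form a neighbourhood base at $x$. Therefore,
$\varphi_S$ is a topological embedding.

\begin{defi}
A dyadic subbase $S$ is {\em proper} if
\begin{equation}\label{eq:proper}
\cl S(e)=\{x\in X:\tilde x\comp e\}\qquad\text{for all }e\in\T^*.
\end{equation}
\end{defi}

Since $\cl S_{n,a}=X\setminus S_{n,1-a}$, the right-hand side equals
$\bigcap_{n\in\dom(e)}\cl S_{n,e(n)}$, so this is the definition used in
\cite{TT}. From now on, $S$ is a proper dyadic subbase of $X$.

\begin{lem}\label{l:key}
Suppose that $x\in X$ and that $(x_i)$ is a sequence in $X$ with
$\tilde x_i\to q$.
\begin{enumerate}
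\item If $x$ is a cluster point of $(x_i)$, then $\tilde x\sse q$.
\item If $\tilde x\comp q$ and $V$ is a neighbourhood of $x$, then
$x_i\in\cl V$ for all large $i$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\tilde x(n)$ is a digit $a$, then the neighbourhood $S_{n,a}$ of $x$
contains $x_i$ for infinitely many $i$. Hence $q(n)=a$.

(2) Choose $m$ with $S(\tilde x|_m)\subseteq V$. For large $i$ we have
$\tilde x_i|_m=q|_m$, and so $\tilde x_i\comp\tilde x|_m$. By
\eqref{eq:proper}, $x_i\in\cl S(\tilde x|_m)\subseteq\cl V$.
\end{proof}

\begin{exa}
The Gray subbase of $[0,1]$ \cite[Example 2.2]{TT} consists of the preimages of
$[0,1/2)$ and $(1/2,1]$ under the iterates of $x\mapsto1-|2x-1|$. The point
$1/2$ has the code $\bot10^\omega$. The codes of points approaching $1/2$ from
the left converge to $010^\omega$, and from the right to $110^\omega$. Thus the
inequality in Lemma \ref{l:key}(1) can be strict.
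\end{exa}

\section{Limit elements of $D_S$ and $\wh D_S$}

For a non-empty set $A\subseteq\T^\omega$, let $\Pre(A)$ be the poset
$\{p|_m:p\in A,\ m\in\N\}$.

\begin{defi}[{\cite[Definition 4.1]{TT}}]
We put $D_S=\Idl(\Pre(\tX))$ and $\wh D_S=\Idl(\Pre(\upa\tX))$.
\end{defi}

Let $I$ be an ideal of $\Pre(A)$, and let $p$ be its least upper bound in
$\T^\omega$. As $I$ is directed, each finite sequence below $p$ is below a
member of $I$. Hence $I=\Pre(A)\cap\down p$, and $I$ is principal exactly when
$p$ is finite. We identify $I$ with $p$, so that $\Idl(\Pre(A))$ is a subposet
of $\T^\omega$.

\begin{lem}\label{l:limit}
The domain $D=\Idl(\Pre(A))$ is the subspace of $\T^\omega$ consisting of the
sequences whose prefixes all lie in $\Pre(A)$. Moreover,
$L(D)=\overline A\setminus\T^*$.
\end{lem}
\begin{proof}
If $p\in D$ and $m\in\N$, then $p|_m\sse e\sse p$ for some $e\in\Pre(A)$, so
$p|_m=e|_m\in\Pre(A)$. Conversely, if the prefixes of $p$ lie in $\Pre(A)$,
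they generate an ideal with least upper bound $p$. The sets $D\cap\upa(p|_m)$
are thus a neighbourhood base at $p$ both for the Scott topology of $D$ and for
the subspace topology.

It follows that $\overline A\setminus\T^*\subseteq D\setminus\T^*=L(D)$. Now
let $p\in L(D)$. For each of the infinitely many $m\ge1$ with $p(m-1)\ne\bot$,
write $p|_m=r|_k$ with $r\in A$. The digit at position $m-1$ forces $k\ge m$,
so $r|_m=p|_m$. Therefore, $p\in\overline A$.
\end{proof}

In the rest of the paper, $D$ is either $D_S$ or $\wh D_S$, and $C$ is the
Cantor closure of $\tX$.

\section{Existence of minimal-limit sets}

We show that a weak separation condition makes $L(D)$ Cantor closed.

\begin{defi}[{\cite[Definition 5.4]{TT}}]\label{d:nonad}
The space $X$ is {\em strongly nonadhesive} if each open set $U$ with more than
one point has non-empty open subsets $V$ and $W$ with
$U\cap\cl V\cap\cl W=\emptyset$.
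\end{defi}

Regular spaces are strongly nonadhesive, because distinct points in them have
disjoint closed neighbourhoods.

\begin{prop}\label{p:closed}
Suppose that $X$ is strongly nonadhesive. Then $L(D)$ is Cantor closed, and
\[
\tX\subseteq C\subseteq L(D)\subseteq\upa C.
\]
\end{prop}
\begin{proof}
We first show that $C$ contains no finite sequence. Assume that
$\tilde x_i\to e\in\T^*$. The open set $U=S(e)$ contains $x_i$ for all large
$i$. By Lemma \ref{l:key}(2), so does the closure of each non-empty open subset
of $U$, since all points of $U$ have codes compatible with $e$. Any two such
closures therefore meet in $U$, and so $U$ is a singleton $\{x\}$. Then $x_i=x$
for large $i$, and $\tilde x=e$ is finite. This is impossible, because for
every $n$ an isolated point lies either in $S_{n,0}$ or in its exterior
$S_{n,1}$.

Consequently, $\upa C$ contains no finite sequence either. Let $A$ be the set
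$\tX$ or $\upa\tX$ that defines $D$. Since $\upa C$ is Cantor closed, we have
$C\subseteq\overline A\subseteq\upa C$, and Lemma \ref{l:limit} gives
$L(D)=\overline A$.
\end{proof}

\begin{thm}\label{t:min}
Suppose that $X$ is strongly nonadhesive. Then each element of $L(D)$ lies
above a minimal one, and the space $\min(L(D))$ is compact.
\end{thm}
\begin{proof}
The function $q\mapsto\sum_{n\in\dom(q)}2^{-n}$ is Cantor continuous and
strictly increasing. For $p\in L(D)$, it attains a minimum on the non-empty
Cantor compact set $L(D)\cap\down p$. A point where it does so is minimal in
$L(D)$.

Scott open sets are upwards-closed, so a family of them that covers
$\min(L(D))$ also covers $L(D)$. Since $L(D)$ is Cantor compact, finitely many
of them suffice.
\end{proof}

Note that the inclusions in Proposition \ref{p:closed} also give
$\min(L(D))=\min(C)$. Thus $D_S$ and $\wh D_S$ have the same minimal-limit set.

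\section{Embeddings in minimal-limit sets}

We now apply Lemma \ref{l:key} to regular spaces and to compact spaces.
Proposition \ref{p:closed} is available in both cases, since a compact
Hausdorff space is regular.

\begin{thm}\label{t:main}
Suppose that $X$ is regular. For $x\in X$ and $p\in L(D)$, the relation
$\tilde x\comp p$ implies $\tilde x\sse p$. Consequently, $\varphi_S$ embeds
$X$ in $\min(L(D))$.
\end{thm}
\begin{proof}
By Proposition \ref{p:closed}, there are points $x_i$ with
$\tilde x_i\to q\sse p$. We have $\tilde x\comp q$, and the closed
neighbourhoods of $x$ form a base at $x$. Hence $(x_i)$ converges to $x$ by
Lemma \ref{l:key}(2), and $\tilde x\sse q\sse p$ by Lemma \ref{l:key}(1).

Each code $\tilde x$ lies in $L(D)$ by Proposition \ref{p:closed}. An element
of $L(D)$ below $\tilde x$ is compatible with $\tilde x$, and therefore equal
to it.
\end{proof}

In particular, two compatible codes are equal when $X$ is regular. For
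$p\in\upa\tX$, we may thus define $\rho_S(p)$ as the unique point whose code is
below $p$.

\begin{prop}\label{p:rho}
Suppose that $X$ is regular. Then $\rho_S:\upa\tX\to X$ is a continuous left
inverse of $\varphi_S$.
\end{prop}
\begin{proof}
Clearly $\rho_S(\tilde x)=x$. Let $V$ be a closed neighbourhood of
$x=\rho_S(p)$, and choose a prefix $e$ of $\tilde x$ with $S(e)\subseteq V$.
Then $\upa e\cap\upa\tX$ is a neighbourhood of $p$. For $r$ in this
neighbourhood, both $e$ and the code of $\rho_S(r)$ are below $r$. By
\eqref{eq:proper}, $\rho_S(r)\in\cl S(e)\subseteq V$.
\end{proof}

\begin{thm}\label{t:compact}
Suppose that $X$ is compact. Then $\min(L(D))=\tX$, and $\rho_S$ restricts to a
retraction of $L(D)$ onto $X$.
\end{thm}
\begin{proof}
Given $p\in L(D)$, take points $x_i$ with $\tilde x_i\to q\sse p$. The sequence
$(x_i)$ has a cluster point $x$, and $\tilde x\sse q\sse p$ by Lemma
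\ref{l:key}(1). Thus $L(D)\subseteq\upa\tX$. Together with Theorem
\ref{t:main}, this gives $\min(L(D))=\tX$. Together with Proposition
\ref{p:rho}, it gives the retraction.
\end{proof}

In \cite[Corollary 6.5]{TT}, these theorems are restated in terms of domain
representations, with two further properties for regular $X$. Both follow at
once. The set $D\cap\upa\tX$ is downwards-closed in $L(D)$ by Theorem
\ref{t:main}, because anything below one of its elements is compatible with a
code. The set $\tX$ is dense in $D$, because each compact element $e$ of $D$ is
compatible with a code, and hence $S(e)\ne\emptyset$ by \eqref{eq:proper}.

\end{document}
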